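\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\operatorname{BMO}}

\begin{document}

\title[A short proof of the embedding of $A_\infty$ into $A_p$]
{A short proof of the asymptotically sharp embedding of $A_\infty$ into $A_p$ for flat weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Claros and Rela proved that a weight whose Fujii--Wilson constant $[w]_{A_\infty}$ is close to $1$ belongs to $A_p$, with both $p-1$ and $\log [w]_{A_p}$ at most a dimensional multiple of $[w]_{A_\infty}-1$. We give a self-contained proof, less than a page long, made of one dyadic stopping time and one absorption. It uses neither BMO, nor a doubling or reverse H\"older inequality, nor any earlier embedding. The constants are explicit, and a small variation of the argument makes the bounds linear in the dimension.
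\end{abstract}

\maketitle

\section{Introduction and Main Results}

The aim of this note is to give an elementary proof of the embedding theorem of Claros and Rela \cite{CR}. A weight is a locally integrable function $w$ on $\R^n$ that is positive almost everywhere, and cubes have sides parallel to the axes. We write $w(E)=\int_E w$ and $w_E=w(E)/|E|$. For $1<p<\infty$, the Muckenhoupt class $A_p$ consists of the weights for which
\begin{equation}\label{eq:Ap}
[w]_{A_p}:=\sup_Q\left(\frac1{|Q|}\int_Q\Big(\frac{w_Q}{w}\Big)^{\frac1{p-1}}\right)^{p-1}
\end{equation}
is finite. For $p=1$ one uses $[w]_{A_1}:=\sup_Q\|w_Q/w\|_{L^\infty(Q)}$ instead. The size of a weight in $A_\infty:=\bigcup_{p\ge1}A_p$ can be measured by the Fujii--Wilson constant or by the Hru\v{s}\v{c}ev constant, respectively
\[
[w]_{A_\infty}:=\sup_Q\frac1{w(Q)}\int_Q M(w\chi_Q),
\qquad
[w]'_{A_\infty}:=\sup_Q\, w_Q\exp\big(-(\log w)_Q\big).
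\]
Here $M$ is the uncentered Hardy--Littlewood maximal operator over cubes. One always has $[w]_{A_\infty}\ge1$, and $w$ is called \emph{flat} when $[w]_{A_\infty}$ is close to $1$.

Hagelstein and Parissis \cite{HP} showed that every $w\in A_\infty$ lies in $A_p$ for $p>e^{C_n[w]_{A_\infty}}$. This threshold stays away from $1$ however flat the weight is. The correct behavior for flat weights is given by \cite[Theorem 1.1]{CR}, which we prove here with explicit constants.

\begin{theorem}\label{thm:main}
There are constants $c_n,\tau_n,\tau_n'>0$, depending only on $n$, such that every $w\in A_\infty$ with $[w]_{A_\infty}\le 1+c_n$ satisfies
\[
w\in A_p\qquad\text{for}\qquad p=1+\tau_n([w]_{A_\infty}-1),
\]
together with the bound
\[
[w]_{A_p}\le\exp\big(\tau_n'([w]_{A_\infty}-1)\big).
\]
One can take $\tau_n=2^{n+3}$, $c_n=1/\tau_n$ and $\tau_n'=\tau_n\log4$.
\end{theorem}

The proof in \cite{CR} has four stages. First, $\log w$ is estimated in a weighted BMO space by means of a reverse weak type inequality. This estimate is then moved to unweighted BMO by a theorem of Tsutsui, proved there through the John--Nirenberg inequality for non-doubling measures. The transfer costs a factor $\log(2[w]'_{A_\infty})$, which is controlled by earlier results, such as the embedding of \cite{HP}. Finally, the classical John--Nirenberg inequality converts the BMO bound into the $A_p$ condition.

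None of these stages is needed below. We stop at the dyadic cubes on which the average of $w$ drops by a fixed factor, and compare the integral in \eqref{eq:Ap} with the same integral over the \emph{parents} of those cubes. The definition of $[w]_{A_\infty}$ shows that the parents have small total measure, and maximality shows that the average of $w$ has not yet dropped on them. The only result we quote in the proof is the Lebesgue differentiation theorem.

Each of the devices involved has a precedent. Our starting inequality \eqref{eq:basic} is a form of the observation of Parissis and Rela \cite[Section 1]{PR} that $w$ satisfies the Gurov--Reshetnyak condition
\[
\int_Q|w-w_Q|\le 2([w]_{A_\infty}-1)\,w(Q).
\]
Korenovskyy, Lerner and Stokolos \cite[Theorem 1]{KLS} used a condition of this form to bound the measure of the set where $w$ is small, much as we do in \eqref{eq:packing}. On the real line, Korenovskii \cite{K} determined the infimum of the indices $p$ for which it implies $A_p$. Aalto and Berkovits \cite{AB} used it to study the asymptotics of embeddings between Muckenhoupt and reverse H\"older classes. Absorbing a supremum over cubes after a single stopping time is Journ\'e's way of proving the John--Nirenberg theorem \cite{J} (see also \cite{CP}). Stopping one generation early appears in Hyt\"onen's proof of Lerner's formula \cite[Section 3]{H}. The contribution of this note is to combine these devices and apply them directly to the $A_p$ integral.

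We add two complements, neither of which enters the proof of Theorem \ref{thm:main}. The first removes the exponential dependence on the dimension.

\begin{proposition}\label{prop:linear}
Theorem \ref{thm:main} also holds with $\tau_n=4(n+2)$, $c_n=1/\tau_n$ and $\tau_n'=\tau_n\log4$.
\end{proposition}

The second recovers the BMO estimate \cite[Theorem 1.3]{CR}, now as a consequence of the embedding instead of a step towards it.

\begin{corollary}\label{cor:bmo}
There is an absolute constant $C$ such that every $w\in A_\infty$ satisfies
\[
\|\log w\|_{\BMO}\le Cn\log\big(2[w]'_{A_\infty}\big)\,([w]_{A_\infty}-1).
\]
\end{corollary}

\subsection*{Outline of the paper}
Section \ref{sec:stopping} constructs the stopping cubes. Section \ref{sec:proof} proves Theorem \ref{thm:main}, and then turns to Proposition \ref{prop:linear} and to the sharpness of the embedding. Corollary \ref{cor:bmo} is derived in Section \ref{sec:log}.

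\section{From \texorpdfstring{$A_\infty$}{Ainfty} to stopping cubes}\label{sec:stopping}

From now on $w\in A_\infty$ and $\delta:=[w]_{A_\infty}-1$. Almost everywhere on a cube $Q$, the function $M(w\chi_Q)$ dominates both $w_Q$ and $w$. Hence, for every measurable $E\subset Q$,
\begin{equation}\label{eq:basic}
\int_E(w_Q-w)\le\int_Q\big(M(w\chi_Q)-w\big)\le\delta\,w_Q|Q|.
\end{equation}
This is the only information about $w$ that the proof of Theorem \ref{thm:main} uses.

\begin{lemma}\label{lem:stopping}
Let $Q$ be a cube and $0<\varepsilon<1$. There is an at most countable family of cubes $P_j\subset Q$, not necessarily disjoint, such that
\begin{itemize}
\item[(a)] $w\ge(1-\varepsilon)w_Q$ almost everywhere on $Q\setminus\bigcup_jP_j$;
\item[(b)] $w_{P_j}\ge(1-\varepsilon)w_Q$ for every $j$;
\item[(c)] $\sum_j|P_j|\le 2^n\delta\,\varepsilon^{-1}|Q|$.
\end{itemize}
\end{lemma}

\begin{proof}
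Let $Q_j$ be the maximal dyadic subcubes of $Q$ with $w_{Q_j}<(1-\varepsilon)w_Q$. They are disjoint and different from $Q$. Let $P_j$ be the dyadic parent of $Q_j$. Maximality gives (b). The Lebesgue differentiation theorem gives $w\ge(1-\varepsilon)w_Q$ almost everywhere on $Q\setminus\bigcup_jQ_j$, and hence (a). Finally, by \eqref{eq:basic} with $E=\bigcup_jQ_j$,
\begin{equation}\label{eq:packing}
\varepsilon\,w_Q\sum_j|Q_j|\le\sum_j\int_{Q_j}(w_Q-w)\le\delta\,w_Q|Q|.
\end{equation}
Since $|P_j|=2^n|Q_j|$, this proves (c).
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its refinement}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\delta=0$, then \eqref{eq:basic} gives $w\ge w_Q$ almost everywhere on each cube $Q$, so $[w]_{A_1}=1$. Assume that $0<\delta\le 1/\tau_n$, and put
\[
r=\frac1{p-1}=\frac1{\tau_n\delta}\ge1 .
\]
Fix $N\ge1$ and define
\[
G_Q=\min\Big\{\Big(\frac{w_Q}{w}\Big)^r,\,N\Big\},
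\qquad
K=\sup_Q\frac1{|Q|}\int_QG_Q .
\]
The truncation guarantees that $K\le N<\infty$.

Given a cube $Q$, apply Lemma \ref{lem:stopping} with $\varepsilon=\frac1{2r}=2^{n+2}\delta$. Then (c) reads $\sum_j|P_j|\le|Q|/4$, and Bernoulli's inequality gives $(1-\varepsilon)^r\ge1-r\varepsilon=\frac12$. Thus $G_Q\le2$ almost everywhere on $Q\setminus\bigcup_jP_j$ by (a), and $G_Q\le2G_{P_j}$ on $P_j$ by (b). Consequently,
\[
\int_QG_Q\le2|Q|+2\sum_j\int_{P_j}G_{P_j}
\le2|Q|+2K\sum_j|P_j|\le\Big(2+\frac K2\Big)|Q|.
\]
As $Q$ is arbitrary, $K\le2+K/2$, that is, $K\le4$. Letting $N\to\infty$, we conclude from monotone convergence and \eqref{eq:Ap} that
\[
[w]_{A_p}\le4^{p-1}=\exp(\tau_n'\delta).\qedhere
\]
\end{proof}

The factor $2^n$ came from replacing $Q_j$ by its parent. It can be avoided by descending from $P_j$ to $Q_j$ through $n$ cubes that need not be dyadic.

\begin{proof}[Proof of Proposition \ref{prop:linear}]
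Let $\tau_n=4(n+2)$, $0<\delta\le1/\tau_n$ and $r=1/(\tau_n\delta)$. The preceding proof works as soon as every cube $Q$ contains a family of cubes, of total measure at most $|Q|/4$, that satisfies (a) and (b) with $1-\frac1{2r}=1-2(n+2)\delta$ in place of $1-\varepsilon$.

Take the cubes $Q_j$ from the proof of Lemma \ref{lem:stopping}, with $\varepsilon=4\delta$. By \eqref{eq:packing} their total measure is at most $|Q|/4$, and $w\ge(1-4\delta)w_Q$ almost everywhere outside them. It remains to bound $w_{Q_j}$ from below. Using the common vertex of $P_j$ and $Q_j$, choose cubes
\[
P_j=R_0\supset R_1\supset\dots\supset R_n=Q_j,\qquad |R_{k+1}|=\tfrac12|R_k|.
\]
Inequality \eqref{eq:basic}, for the subset $R_{k+1}$ of the cube $R_k$, says that $w_{R_{k+1}}\ge(1-2\delta)w_{R_k}$. Therefore
\[
w_{Q_j}\ge(1-2\delta)^nw_{P_j}\ge(1-2\delta)^n(1-4\delta)w_Q\ge\big(1-2(n+2)\delta\big)w_Q.\qedhere
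\]
\end{proof}

\begin{remark}
The classical power weights show that Theorem \ref{thm:main} is sharp in two respects. Let $w(x)=|x_1|^a$ with $a>0$. This weight belongs to $A_p$ exactly when $p>1+a$.

We claim that $w\le(1+a)^2w_Q$ on every cube $Q$. By symmetry and scaling, it is enough to show that the average of $|x|^a$ on $[s,1]$ is at least $(1+a)^{-2}$ for $-1\le s<1$. If $s\ge0$, the average is at least $(1+a)^{-1}$. If $s=-t<0$, it equals
\[
\frac{1+t^{1+a}}{(1+a)(1+t)},
\]
and the claim follows from $t-t^{1+a}\le at\log(1/t)\le a$.

The weak type $(1,1)$ inequality for $M$, with constant $3^n$, now gives
\[
\int_QM(w\chi_Q)\le w(Q)+\int_{w_Q}^{(1+a)^2w_Q}\frac{3^nw(Q)}{\lambda}\,d\lambda ,
\qquad\text{so}\qquad
\delta\le2\cdot3^n\log(1+a).
\]
Letting $a\to0$ shows that $p-1$ cannot be of smaller order than $\delta$. Letting $a\to\infty$ shows that no constant $C_n$ gives $w\in A_{C_n[w]_{A_\infty}}$ for all $w\in A_\infty$. So the smallness hypothesis cannot be removed, and the linear embedding suggested in \cite[Remark 4.4]{CR} fails.
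\end{remark}

\section{Application to the logarithm of a weight}\label{sec:log}

We use the seminorm $\|u\|_{\BMO}=\sup_Q\frac1{|Q|}\int_Q|u-u_Q|$ and the notation $t^+=\max\{t,0\}$.

\begin{proof}[Proof of Corollary \ref{cor:bmo}]
Let $u=\log w$, which is locally integrable because $w\in A_\infty$. By Jensen's inequality and the definition of the Hru\v{s}\v{c}ev constant, $0\le\log w_Q-u_Q\le\log[w]'_{A_\infty}$. Since $\log t\le t-1$, it follows that
\[
(u-u_Q)^+\le\Big(\frac{w}{w_Q}-1\Big)^++\log[w]'_{A_\infty}.
\]
Moreover, $\int_Q(w-w_Q)^+=\int_Q(w_Q-w)^+\le\delta\,w_Q|Q|$ by \eqref{eq:basic}. As $\int_Q|u-u_Q|=2\int_Q(u-u_Q)^+$, we obtain
\begin{equation}\label{eq:bmo}
\|\log w\|_{\BMO}\le2\delta+2\log[w]'_{A_\infty}.
\end{equation}
Let $\tau_n=4(n+2)$. If $\delta\le1/\tau_n$, then Jensen's inequality and Proposition \ref{prop:linear} give
\[
\log[w]'_{A_\infty}\le\log[w]_{A_p}\le\tau_n\delta\log4\le2\tau_n\delta\log\big(2[w]'_{A_\infty}\big).
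\]
If $\delta>1/\tau_n$, the inequality between the first and last terms is trivial. Inserting it in \eqref{eq:bmo}, and using $\log(2[w]'_{A_\infty})\ge\log2$ for the term $2\delta$, completes the proof.
\end{proof}

\begin{thebibliography}{KLS}

\bibitem[AB]{AB}
D.~Aalto and L.~Berkovits, \emph{Asymptotical stability of Muckenhoupt weights through Gurov--Reshetnyak classes}, Trans. Amer. Math. Soc. \textbf{364} (2012), 6671--6687.

\bibitem[CP]{CP}
J.~Canto and C.~P\'erez, \emph{Extensions of the John--Nirenberg theorem and applications}, arXiv:1910.12957.

\bibitem[CR]{CR}
A.~Claros and E.~Rela, \emph{Asymptotically sharp embedding of $A_\infty$ into $A_p$ for flat weights and applications to Poincar\'e--Sobolev inequalities}, arXiv:2604.25873.

\bibitem[HP]{HP}
P.~Hagelstein and I.~Parissis, \emph{Weighted Solyanik estimates for the Hardy--Littlewood maximal operator and embedding of $A_\infty$ into $A_p$}, arXiv:1405.6631.

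\bibitem[H]{H}
T.~P. Hyt\"onen, \emph{The $A_2$ theorem: remarks and complements}, arXiv:1212.3840.

\bibitem[J]{J}
J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators, pseudo-differential operators and the Cauchy integral of Calder\'on}, Lecture Notes in Math., vol.~994, Springer, 1983.

\bibitem[K]{K}
A.~A. Korenovskii, \emph{Relation between the Gurov--Reshetnyak and the Muckenhoupt function classes}, Sb. Math. \textbf{194} (2003), 919--926.

\bibitem[KLS]{KLS}
A.~A. Korenovskyy, A.~K. Lerner, and A.~M. Stokolos, \emph{A note on the Gurov--Reshetnyak condition}, Math. Res. Lett. \textbf{9} (2002), 579--583.

\bibitem[PR]{PR}
I.~Parissis and E.~Rela, \emph{Asymptotically sharp reverse H\"older inequalities for flat Muckenhoupt weights}, arXiv:1612.01932.

\end{thebibliography}

\end{document}
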